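\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{defA}{Definition of class $\mathcal A^{+}$}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsp}{\mathfrak{sp}}
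\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\title[Galois images for abelian varieties of type I and II]
{On the theorem of Banaszak, Gajda and Kraso\'n for abelian varieties of type I and II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Banaszak, Gajda and Kraso\'n which determines the $l$-adic monodromy groups and the Galois images of an abelian variety of type I or II and odd relative dimension. An integrality argument with Frobenius eigenvalues replaces Pink's theorem on minuscule weights. A count modulo $4$ replaces the classification of minuscule representations. The image modulo $l$ is computed directly, without algebraic envelopes. The conjectures of Mumford--Tate, Hodge, Tate and Lang for these varieties follow, as does the open image theorem.
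\end{abstract}

\maketitle

\section{Introduction}

Consider an abelian variety $A$ of dimension $g$ over a number field $F$, and the representations
\[
\rho_l\colon G_F\to GL(T_l(A)),\qquad \bar\rho_l\colon G_F\to GL(A[l])
\]
of the absolute Galois group of $F$. Write $G_l^{alg}$ and $\cG_l^{alg}$ for the Zariski closures of $\rho_l(G_F)$ in $GL_{2g}/\Q_l$ and $GL_{2g}/\Z_l$, and $G(l)^{alg}$ for the special fibre of $\cG_l^{alg}$.\footnote{The 2004 version of \cite{BGK} introduces $G(l)^{alg}$ as the Zariski closure of $\bar\rho_l(G_F)$, which taken literally is a finite group. The group used in the proof of Theorem 6.6 there is the special fibre. The finite group is determined by Theorem B.}
Banaszak, Gajda and Kraso\'n \cite{BGK} computed the derived subgroups of $G_l^{alg}$, of $G(l)^{alg}$ and of the Galois images when $A$ is of type I or II and has odd relative dimension. Their work extends that of Serre \cite{S2,S3}, Ribet \cite{Ri} and Chi \cite{C}.

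The known proofs, cf.\ \cite{BGK,HR}, rest on three results. The first is Pink's theorem \cite[Cor.~5.11]{P} that the weights of $G_l^{alg}$ are minuscule, which uses $p$-adic Hodge theory. The second is the classification of minuscule representations. The third is the passage from $G_l^{alg}$ to the image modulo $l$, due to Serre, Larsen--Pink \cite{LP} and Wintenberger \cite{W}, and built on Nori's theory \cite{N}. Zywina \cite{Zy} has streamlined this passage by means of the Masser--W\"ustholz estimates and group-theoretic results of Nori, Larsen and Pink. For $\End A=\Z$, Bisatt and Lombardo \cite{BL} use the classification of the maximal subgroups of $GSp_{2g}(\F_l)$ instead.

The proof given here quotes none of these three results, and no lemma of \cite{BGK}. Section 2 contains four lemmas on symplectic groups. In section 3 we state the arithmetic theorems which we use, and deduce in half a page that the weights are minuscule for every abelian variety over a number field. In section 4 we compute the monodromy groups, and in section 5 the Galois images. Section 6 contains the applications.

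\begin{defA}
An abelian variety $A/F$ belongs to $\mathcal A^{+}$ if
\begin{enumerate}
\item[(i)] $\cR=\End_F(A)=\End_{\bar F}(A)$, and $D=\cR\otimes\Q$ is either a totally real field $E$ (type I) or a totally indefinite quaternion division algebra over such a field $E$ (type II);
\item[(ii)] $g=hed$ with $h$ odd, where $e=[E:\Q]$ and $d^2=[D:E]$.
\end{enumerate}
\end{defA}

The class $\mathcal A$ of \cite{BGK} consists of those members of $\mathcal A^{+}$ which are principally polarized and have all $G_l^{alg}$ connected. We shall not need these two conditions.

Fix an embedding $\bar F\subset\C$ and a polarization of $A$ over $F$. Let $\Lambda=H_1(A(\C),\Z)$, and let $\psi$ be the Riemann form on $\Lambda$, scaled so that its values generate $\Z$. Denote by $\cL$ the centralizer of $\cR$ in the group scheme $GSp(\Lambda,\psi)$, by $\nu\colon\cL\to\Gm$ the multiplier, and by $\cS$ the kernel of $\nu$. We have $T_l(A)=\Lambda\otimes\Z_l$. The Weil pairing shows that $\rho_l(G_F)\subset\cL(\Z_l)$ and that $\nu\circ\rho_l$ is the cyclotomic character. For a prime $\lambda$ of $E$, let $\cO_\lambda$ be the ring of integers of $E_\lambda$ and $k_\lambda$ its residue field. We write $G'$ for the derived subgroup of $G$, and $R_{L/K}$ for Weil restriction.

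\medskip
\noindent\textbf{Main results}

\begin{thmA}[Theorem \ref{thm:A}]
Let $A$ be of class $\mathcal A^{+}$. Then $G_l^{alg}=\cL_{\Q_l}$ for every $l$. For $l\gg0$ we have $\cG_l^{alg}=\cL_{\Z_l}$ and
\[
(G_l^{alg})'=\prod_{\lambda\mid l}R_{E_\lambda/\Q_l}(Sp_{2h}),\qquad
(G(l)^{alg})'=\prod_{\lambda\mid l}R_{k_\lambda/\F_l}(Sp_{2h}).
\]
\end{thmA}

\begin{thmB}[Theorem \ref{thm:B}]
Let $A$ be of class $\mathcal A^{+}$. For $l\gg0$ we have $\rho_l(G_F)=\cL(\Z_l)$ and
\[
\bar\rho_l(G_F')=\prod_{\lambda\mid l}Sp_{2h}(k_\lambda),\qquad
\rho_l\bigl(\overline{G_F'}\bigr)=\prod_{\lambda\mid l}Sp_{2h}(\cO_\lambda)=\cS(\Z_l),
\]
where $\overline{G_F'}$ denotes the closure of $G_F'$ in $G_F$.
\end{thmB}

\begin{thmC}[Theorems \ref{thm:conj}, \ref{thm:open}]
The conjectures of Mumford--Tate, Hodge, Tate and Lang hold for every $A$ of class $\mathcal A^{+}$, and $\rho_l(G_F)$ is open in $\cL(\Z_l)$ for every $l$.
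\end{thmC}

These statements contain Theorems A--E of \cite{BGK}. The arithmetic input for Theorem A consists of the theorems of Weil, Chebotarev and Faltings. Theorem B also uses Raynaud's theorem on tame inertia, and the classical finiteness theorems of Hermite and Jordan.

To our knowledge, the proofs of Lemma \ref{lem:parity} and Theorem \ref{thm:min} are new. Minuscule weights were conjectured by Zarhin \cite{Z1}. Tankeev \cite{T} obtained them from the arithmetic of Frobenius eigenvalues when $D$ has centre $\Q$ and splits at $l$. The device of forcing a function of Frobenius to be a bounded integer comes from the work of Katz and Ogus on ordinary primes, cf.\ \cite{O,Sa}. Our generic elements are a weak form of Serre's Frobenius tori \cite{S3}. The use of one Frobenius element for all large $l$ is also found in \cite{S3,W,Zy,BL}. Other borrowed arguments are credited where they occur.

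\section{Some lemmas on symplectic groups and Lie algebras}

Let $W$ be a symplectic space of dimension $2h$ over an algebraically closed field $K$ of characteristic different from $2$. Take a symplectic basis $w_{\pm1},\dots,w_{\pm h}$, and let $\ft\subset\fsp(W)$ be the subalgebra of diagonal matrices. The weights $\epsilon_a$ of $\ft$ on the vectors $w_a$ are distinct. The roots are the differences $\epsilon_a-\epsilon_b$ with $a\ne b$, and the root spaces are lines. A root vector $X_{ab}$ for $\epsilon_a-\epsilon_b=\epsilon_{-b}-\epsilon_{-a}$ maps $Kw_b$ onto $Kw_a$, maps $Kw_{-a}$ onto $Kw_{-b}$, and kills the other basis vectors. For distinct $a,b,c$, the bracket $[X_{ab},X_{bc}]$ is a nonzero multiple of $X_{ac}$. The Lie algebra $\fsp(W)$ is simple.

\begin{lemma}\label{lem:rank}
A Lie subalgebra $\fh\subset\fsp(W)$ which contains $\ft$ and acts irreducibly on $W$ equals $\fsp(W)$.
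\end{lemma}

\begin{proof}
The algebra $\fh$ is the sum of $\ft$ and some root spaces. Fix $c$. By the bracket relation, $w_c$ and those $w_b$ for which $X_{bc}\in\fh$ span an $\fh$-submodule. This submodule is $W$, so $X_{bc}\in\fh$ for all $b\ne c$.
\end{proof}

The next lemma is the only place where the parity of $h$ matters. We use two general facts about an irreducible representation of a semisimple Lie algebra in characteristic $0$, with highest weight $\omega_0$, cf.\ \cite[VIII, \S7, nos.~3 and 5]{B}. First, suppose that it is \emph{minuscule}, i.e., $|\langle\omega,\alpha^\vee\rangle|\le1$ for all its weights $\omega$ and all roots $\alpha$. Then its weights form one orbit of the Weyl group, and so have multiplicity one. Second, if it is symplectic, then $\sum_{\alpha>0}\langle\omega_0,\alpha^\vee\rangle$ is odd.

\begin{lemma}\label{lem:parity}
Assume that $K$ has characteristic $0$ and that $h$ is odd. If $\fg\subset\fsp(W)$ is a semisimple subalgebra for which $W$ is irreducible and minuscule, then $\fg=\fsp(W)$.
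\end{lemma}

\begin{proof}
The set $\Omega$ of weights has $2h$ elements, all of the same length for a scalar product invariant under the Weyl group, and $\Omega=-\Omega$. Put
\[
P=\{(\omega,\omega')\in\Omega\times\Omega:\ \omega-\omega'\text{ is a root of }\fg\}.
\]
For $\omega\in\Omega$ and a root $\alpha$, we have $\omega-\alpha\in\Omega$ if and only if $\langle\omega,\alpha^\vee\rangle=1$: compare lengths for one implication, and reflect in $\alpha$ for the other. So the number of pairs in $P$ with first entry $\omega_0$ is the odd number $n=\sum_{\alpha>0}\langle\omega_0,\alpha^\vee\rangle$. As the Weyl group is transitive on $\Omega$,
\[
|P|=2hn\equiv2\pmod 4 .
\]
The involutions $(\omega,\omega')\mapsto(\omega',\omega)$ and $(\omega,\omega')\mapsto(-\omega,-\omega')$ define an action of $(\Z/2)^2$ on $P$, which therefore is not free. Neither of them has a fixed point, so their product has one. This fixed point has the form $(\omega,-\omega)$. Thus $2\omega$ is a root for one weight $\omega$, and hence for all.

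If $\omega'\ne\pm\omega$ are weights, the integer $\langle\omega',(2\omega)^\vee\rangle=(\omega',\omega)/(\omega,\omega)$ has absolute value less than $1$, so it vanishes. Hence $\Omega$ contains $h$ mutually orthogonal vectors, and $\fg$ has rank at least $h$. Its Cartan subalgebra is then all of $\ft$, in a symplectic basis of weight vectors. Lemma \ref{lem:rank} finishes the proof.
\end{proof}

The remaining two lemmas are needed only for Theorem B. The first is a simple variant of results of Nori \cite{N} and Gabber \cite[Ch.~12]{K}. For $l>n$, a unipotent $u\in GL_n(\F_l)$ has a logarithm, given by the truncated series, and $u^t=\exp(t\log u)$ for $t\in\F_l$.

\begin{lemma}\label{lem:count}
Let $l$ be large in terms of $n$. Let $S\subset GL_n(\F_l)$ be a subgroup generated by elements of order $l$, with $|S|\le l^N$. If $u_1,\dots,u_N\in S$ are unipotent and have linearly independent logarithms, then they generate $S$.
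\end{lemma}

\begin{proof}
Let $H$ be the group which they generate. Note that $N\le n^2$. Choose a linear map $\pi\colon M_n(\F_l)\to\F_l^N$ sending the $\log u_i$ to the standard basis. The map
\[
f(t_1,\dots,t_N)=\pi\bigl(\exp(t_1\log u_1)\cdots\exp(t_N\log u_N)\bigr)
\]
is given by polynomials of degree at most $\delta=n^3$, and $f(\F_l^N)\subset\pi(H)$. Its Jacobian determinant has degree at most $N\delta$ and equals $1$ at the origin. So it vanishes at no more than $N\delta\, l^{N-1}\le l^N/2$ points of $\F_l^N$. Each of the other points is isolated in its geometric fibre, and by B\'ezout's theorem a fibre has at most $\delta^N$ isolated points. Hence $|H|\ge l^N/(2\delta^N)$, and $[S:H]\le2\delta^N<l$. An element of order $l$ then acts trivially on $S/H$, so it lies in $H$.
\end{proof}

The second is Serre's lifting argument \cite[IV, 3.4]{S1}, cf.\ also \cite[\S2]{HR}.

\begin{lemma}\label{lem:lift}
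Let $l\ge5$ be unramified in a number field $E$, and put $\cO=\cO_E\otimes\Z_l$. A closed subgroup $H\subset Sp_{2h}(\cO)$ which maps onto $Sp_{2h}(\cO/l)$ equals $Sp_{2h}(\cO)$.
\end{lemma}

\begin{proof}
Let $\phi$ be the symplectic form. The additive group $\fsp_{2h}(\cO/l)$ is generated by the maps $X\colon z\mapsto c\,\phi(w,z)w$. For such a map $X^2=0$, and $1+X$ is symplectic. Lift $1+X$ to $1+Y\in H$. Then $Y^2\equiv0\pmod l$, so $Y^l\equiv0\pmod{l^2}$ and $(1+Y)^l\equiv1+lY\pmod{l^2}$. By induction, $(1+Y)^{l^n}\equiv1+l^nY\pmod{l^{n+1}}$ for all $n\ge1$. So the image of $H$ in $Sp_{2h}(\cO/l^{n+1})$ contains the kernel of reduction modulo $l^n$, for every $n\geq1$. It follows that $H$ is dense.
\end{proof}

\section{Frobenius eigenvalues and minuscule weights}

In this section $A$ is any abelian variety over a number field $F$. We use the following three theorems.

\begin{theorem}[Weil, cf.\ {\cite[\S\S19, 21]{M}}]\label{thm:weil}
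If $v\nmid l$ is a place of good reduction, of norm $q$, then $\rho_l$ is unramified at $v$. The characteristic polynomial of $\rho_l(\mathrm{Fr}_v)$ lies in $\Z[X]$ and is independent of $l$. Its complex roots have absolute value $\sqrt q$.
\end{theorem}

\begin{theorem}[Faltings {\cite[S\"atze 3, 4]{F}}, and {\cite[\S5.4]{Z2}} modulo $l$]\label{thm:falt}
Fix a finite extension $F_1/F$. For every $l$, the $G_{F_1}$-module $V_l(A)=T_l(A)\otimes\Q_l$ is semisimple, with commutant $\End_{F_1}(A)\otimes\Q_l$. For $l\gg0$, the $G_{F_1}$-module $A[l]$ is semisimple, with commutant $\End_{F_1}(A)\otimes\F_l$.
\end{theorem}

\begin{theorem}[Raynaud {\cite[Cor.~3.4.4]{Ra}}]\label{thm:ray}
Let $l$ be unramified in $F$, and let $I$ be an inertia group at a place $v\mid l$ of good reduction. For a suitable $m$ and a fundamental character $\theta\colon I\twoheadrightarrow\F_{l^m}^\times$, all composition factors of the $I$-module $A[l]\otimes\bar\F_l$ are characters $\theta^{a_0+a_1l+\dots+a_{m-1}l^{m-1}}$ with $a_i\in\{0,1\}$.
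\end{theorem}

\begin{definition}\label{def:gen}
Let $G\subset GL(V)$ be a connected reductive group over an algebraically closed field, and let $\Omega$ be the set of weights in $V$ of a maximal torus $T$. Call $x\in G$ \emph{generic} if the ratios of its eigenvalues take $|\Omega-\Omega|$ distinct values.
\end{definition}

The semisimple part of $x$ is conjugate to some $t\in T$, and $x$ is generic exactly when distinct characters in $\Omega-\Omega$ take distinct values at $t$. So generic elements exist. They form a Zariski open set, being the elements with the largest possible number of distinct eigenvalues on $\End(V)$.

By Theorem \ref{thm:falt}, the identity component of $G_l^{alg}$ is reductive.

\begin{theorem}\label{thm:min}
Let $l$ be any prime, let $G$ be the identity component of $G_l^{alg}\otimes\bar\Q_l$, and let $\Omega$ be the set of weights of a maximal torus $T\subset G$ in $V_l(A)\otimes\bar\Q_l$. Then $\Omega$ contains no progression $\omega-\chi,\ \omega,\ \omega+\chi$ with $\chi\ne0$. In particular, $|\langle\omega,\alpha^\vee\rangle|\le1$ for all $\omega\in\Omega$ and all roots $\alpha$ of $G$.
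\end{theorem}

\begin{proof}
After a finite extension of $F$, we may assume that $G_l^{alg}$ is connected. Let $\Sigma$ be the set of all $\chi\ne0$ which occur in such a progression. It is finite and stable under the Weyl group, so there is a virtual character $f$ of $G$ with $f|_T=\sum_{\chi\in\Sigma}\chi$. For $x\in G$ put
\[
Z(x)=\{z\ne1:\ az^{-1},\ a,\ az\text{ are eigenvalues of $x$ for some }a\}.
\]
Suppose that $x$ is generic, with semisimple part conjugate to $t\in T$. Then three weights are in arithmetic progression if and only if their values at $t$ are in geometric progression. So $\chi\mapsto\chi(t)$ is a bijection $\Sigma\to Z(x)$, and
\[
f(x)=\sum_{z\in Z(x)}z .
\]

Suppose moreover that $x=\rho_l(\mathrm{Fr}_v)$, where $v\nmid l$ is a place of good reduction whose norm is a prime number $p$. By Theorem \ref{thm:weil}, $Z(x)$ is a Galois-stable set of algebraic numbers of complex absolute value $1$. Hence $f(x)\in\Q$ and $|f(x)|\le|\Sigma|$. If $b$ is an eigenvalue of $x$, so is its complex conjugate $p/b$. Therefore
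\[
pz^2=(az)\cdot\frac{p}{az^{-1}}
\]
is an algebraic integer for every $z\in Z(x)$. The same then holds for $\sqrt p\,z$ and for $\sqrt p\,f(x)$. Thus $pf(x)^2\in\Z$. Since $p$ is squarefree, $f(x)\in\Z$.

The places of prime norm have density one. By Chebotarev's theorem, the Frobenius elements at the places $v$ as above are dense in $\rho_l(G_F)$, hence Zariski dense in $G$. As $G$ is irreducible, the generic ones among them are still Zariski dense. On these $f$ takes finitely many values, so $f$ is constant. By the linear independence of the characters of $T$, the set $\Sigma$ is empty.

Finally, if $\langle\omega,\alpha^\vee\rangle\ge2$, then $\omega$, $\omega-\alpha$ and $\omega-2\alpha$ are weights, which we have just excluded.
\end{proof}

\section{Monodromy groups for abelian varieties of type I and II}

From now on $A$ is of class $\mathcal A^{+}$. We begin with the standard description of $\cL$, cf.\ \cite{C} and \cite[\S\S3--5]{BGK}.

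\begin{lemma}\label{lem:L}
Let $B$ be an algebraically closed field of characteristic $0$, or let $B=\Z_l$ with $l\gg0$. Put $\cO=\cO_E\otimes B$. There are compatible isomorphisms $\cR\otimes B\cong M_d(\cO)$ and $\Lambda\otimes B\cong W^{\oplus d}$, where $W$ is a free $\cO$-module of rank $2h$ with a perfect alternating $\cO$-bilinear form $\phi$. They identify $\cL_B$ with the group scheme of those $\cO$-linear similitudes of $(W,\phi)$ whose multiplier lies in $\mathbb G_{m,B}$.
\end{lemma}

\begin{proof}
For $l\gg0$, the prime $l$ is odd and unramified in $E$, the form $\psi$ is perfect over $\Z_l$, and $\cR\otimes\Z_l$ is a maximal order in $D\otimes\Q_l\cong M_d(E\otimes\Q_l)$. So in both cases $\cR\otimes B\cong M_d(\cO)$, the trace form of $\cO/B$ is perfect, and $\Lambda\otimes B$ is free of rank $2hd$ over $\cO$. The Rosati involution $x\mapsto x^\dagger$ is trivial on $E$. Hence $\psi=\mathrm{Tr}_{\cO/B}\circ\Phi$ for a unique $\cO$-bilinear form $\Phi$, which is perfect. By uniqueness, $\Phi$ is alternating, $\Phi(xu,w)=\Phi(u,x^\dagger w)$, and over any $B$-algebra an $\cO$-linear map multiplies $\psi$ by a scalar if and only if it multiplies $\Phi$ by that scalar. This settles the case $d=1$.

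Let $d=2$. By \cite[\S21, Thm.~2]{M} we have $x^\dagger=a^{-1}\bar xa$, where the bar is quaternion conjugation, $a\in D^\times$ and $\bar a=-a$. For $l\gg0$ the element $a$ is a unit of $M_2(\cO)$. Conjugation is the adjoint involution of the form $\det$ on $\cO^2$. So $\dagger$ is the adjoint involution of the perfect symmetric form $\det(u,aw)$. This form has an orthogonal basis, since $\cO$ is a product of local rings in which $2$ is invertible. The matrix units for this basis satisfy $e_{11}^\dagger=e_{11}$ and $e_{21}^\dagger=c\,e_{12}$ with $c\in\cO^\times$. Put $W=e_{11}(\Lambda\otimes B)$ and $\phi=\Phi|_W$. Then $\Lambda\otimes B$ is the orthogonal sum of $W$ and $e_{21}W\cong W$, and $\Phi=\phi\oplus c\phi$. The automorphisms commuting with $M_2(\cO)$ are the $\cO$-linear automorphisms of $W$, acting diagonally. The lemma follows.
\end{proof}

In particular, for $l\gg0$,
\begin{equation}\label{eq:LZ}
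\cS_{\Z_l}=\prod_{\lambda\mid l}R_{\cO_\lambda/\Z_l}(Sp_{2h}),\qquad \cL_{\Z_l}\cong\cS_{\Z_l}\rtimes\Gm ,
\end{equation}
and these group schemes are smooth. Now let $K=\bar\Q_l$ with $l$ arbitrary, or $K=\bar\F_l$ with $l\gg0$. Decomposing according to the $e$ homomorphisms $\sigma\colon\cO_E\to K$, we get symplectic spaces $W_\sigma$ of dimension $2h$ with
\begin{equation}\label{eq:LK}
\Lambda\otimes K=\bigoplus_\sigma W_\sigma^{\oplus d},\qquad
\cS_K=\prod_\sigma Sp(W_\sigma),\qquad \cL_K=\Gm\cdot\cS_K .
\end{equation}
Thus $\cL_K$ is connected and reductive, with derived group $\cS_K$. Put $\fs_\sigma=\fsp(W_\sigma)$ and $\fs=\bigoplus_\sigma\fs_\sigma$. Since $\cR\otimes K=\prod_\sigma M_d(K)$, Theorem \ref{thm:falt} says that the $W_\sigma$ are irreducible and pairwise nonisomorphic $G_{F_1}$-modules. Here $F_1/F$ is any finite extension, and if $K=\bar\F_l$ the lower bound for $l$ depends on $F_1$.

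\begin{theorem}\label{thm:A}
We have $G_l^{alg}=\cL_{\Q_l}$ for every $l$. For $l\gg0$ we have $\cG_l^{alg}=\cL_{\Z_l}$ and
\[
(G_l^{alg})'=\prod_{\lambda\mid l}R_{E_\lambda/\Q_l}(Sp_{2h}),\qquad
(G(l)^{alg})'=\prod_{\lambda\mid l}R_{k_\lambda/\F_l}(Sp_{2h}).
\]
\end{theorem}

\begin{proof}
Let $K=\bar\Q_l$ and $\fg=\Lie(G_l^{alg})\otimes K\subset K\oplus\fs$. This is a reductive Lie algebra, and the $W_\sigma$ are irreducible and pairwise nonisomorphic $\fg$-modules. The centre of $\fg$ acts on each $W_\sigma$ by scalars. Since $\fs_\sigma$ contains no nonzero scalar, the centre lies in the summand $K$ of homotheties. So the $W_\sigma$ remain irreducible and pairwise nonisomorphic under the derived algebra $\fg'\subset\fs$. They are minuscule by Theorem \ref{thm:min}. By Lemma \ref{lem:parity}, each projection $\fg'\to\fs_\sigma$ is onto.

We now follow Ribet \cite{Ri}. Each projection is an isomorphism on one simple ideal of $\fg'$, and is zero on the others. If $\sigma\ne\tau$ gave the same ideal, then $W_\sigma\cong W_\tau$ as $\fg'$-modules, because all automorphisms of $\fsp_{2h}$ are inner. So the ideals are distinct, and $\fg'=\fs$. The cyclotomic character has infinite image, so $\fg=K\oplus\fs$. As $\cL_K$ is connected, $G_l^{alg}=\cL_{\Q_l}$.

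For $l\gg0$, the closed subscheme $\cL_{\Z_l}$ of $GL_{2g}/\Z_l$ is flat. So it is the closure of its generic fibre, and this closure is $\cG_l^{alg}$. Hence $G(l)^{alg}=\cL_{\F_l}$. By \eqref{eq:LK} the two derived groups are $\cS_{\Q_l}$ and $\cS_{\F_l}$, which are given by \eqref{eq:LZ}.
\end{proof}

\section{The images of $\rho_l$ and $\bar\rho_l$}

In this section $l\gg0$, $K=\bar\F_l$ and $\Gamma=\bar\rho_l(G_F)\subset\cL(\F_l)$. We will show that the logarithms of the unipotent elements of $\Gamma$ span $\fs$, and then apply Lemmas \ref{lem:count} and \ref{lem:lift}. The argument for the first lemma is Serre's, cf.\ \cite[\S4.2]{S2} and \cite{S3}.

\begin{lemma}\label{lem:prim}
For $l\gg0$ the $\Gamma$-module $W_\sigma$ is primitive: it is not a direct sum of two or more nonzero subspaces permuted by $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that we have such a decomposition. The action of $G_F$ on the set of summands cuts out an extension $M/F$ of degree at most $(2h)!$, unramified outside $l$ and the places of bad reduction. We claim that it is unramified above $l$ as well.

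For $l>2h$, an inertia group $I$ above $l$ permutes the summands through a quotient of order prime to $l$, which is therefore cyclic. Suppose that there is an orbit of length $c>1$. The sum $U$ of its members is induced from the kernel of a character $\eta\colon I\to K^\times$ of order $c$, so $U\otimes\eta\cong U$. Hence $\eta$ is a quotient of two composition factors of $U$. By Theorem \ref{thm:ray}, $\eta=\theta^b$ with $0<|b|\le(l^m-1)/(l-1)$. As $\theta$ has order $l^m-1$, we get $l-1\le c\le2h$. This proves the claim for $l\gg0$.

By Hermite's theorem, all the fields $M$ which arise in this way lie in one number field $F_1$, independent of $l$. The group $G_{F_1}$ preserves each summand. For $l\gg0$ this contradicts the irreducibility of $W_\sigma$ under $G_{F_1}$.
\end{proof}

\begin{lemma}\label{lem:gen}
Fix $m\ge1$. For $l\gg0$ there are an element $t$ which is an $m$-th power in $\Gamma$, and symplectic bases of the $W_\sigma$, such that the eigenspaces of $\Ad(t)$ on $\fs$ are the diagonal subalgebra $\bigoplus_\sigma\ft_\sigma$ and the individual root lines.
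\end{lemma}

\begin{proof}
Over any of the fields in \eqref{eq:LK}, a maximal torus of $\cL$ is diagonal in suitable symplectic bases of the $W_\sigma$. Its character group has a basis $\nu,\omega_1,\dots,\omega_{eh}$ such that $\Omega=\{\omega_i,\ \nu-\omega_i\}$. So the number $r=|\Omega-\Omega|$ does not depend on the field.

The elements of $\cL_{\bar\Q_2}$ with generic $m$-th power form a nonempty open set. By Theorem \ref{thm:A} and Chebotarev's theorem, there is a place $v\nmid2$ of good reduction such that $\rho_2(\mathrm{Fr}_v^m)$ is generic. The $r$ distinct ratios of its eigenvalues are algebraic numbers, and they remain distinct modulo every prime above $l$, for $l\gg0$. By Theorem \ref{thm:weil}, $\bar\rho_l(\mathrm{Fr}_v^m)$ is then generic in $\cL_K$. Let $t$ be its semisimple part, which is one of its powers, and choose a maximal torus containing $t$. The roots and $0$ belong to $\Omega-\Omega$, so they take distinct values at $t$.
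\end{proof}

We recall Jordan's theorem \cite[(36.13)]{CR}: there is an integer $J$, depending only on $h$, such that every finite subgroup of $GL_{2h}(\C)$ has an abelian normal subgroup of index at most $J$. The same holds for finite subgroups of $GL_{2h}(K)$ of order prime to $l$, since their representations lift to characteristic $0$.

A unipotent $u\in\Gamma$ has $\nu(u)=1$. So $u\in\cS(\F_l)$ and $\log u\in\fs$.

\begin{proposition}\label{prop:span}
For $l\gg0$, the logarithms of the unipotent elements of $\Gamma$ span $\fs$ over $K$.
\end{proposition}

\begin{proof}
Let $\fn$ be their span. It is stable under $\Ad(\Gamma)$. Take $t$ as in Lemma \ref{lem:gen}, with $m=J!$. As the $\fs_\sigma$ are simple, it is enough to show that $\fn$ is an ideal of $\fs$ with nonzero projection to every $\fs_\sigma$.

Being stable under $\Ad(t)$, the space $\fn$ is the sum of some root lines and a space of diagonal matrices. So the Lie algebra
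\[
\fh_\sigma=\{X\in\fs_\sigma:\ [X,\fn]\subset\fn\}
\]
contains $\ft_\sigma$. Consequently the simple $\fh_\sigma$-submodules of $W_\sigma$ are spanned by pairwise disjoint sets of basis vectors, and their sum is direct. The group $\Gamma$ normalizes $\fh_\sigma$, so it permutes these submodules. Their sum is therefore $W_\sigma$, and by Lemma \ref{lem:prim} there is only one of them. Lemma \ref{lem:rank} gives $\fh_\sigma=\fs_\sigma$. Hence $\fn$ is an ideal.

Suppose that $\fn$ projects to zero in $\fs_\sigma$. Then an $l$-Sylow subgroup of $\Gamma$ acts trivially on $W_\sigma$, so the image of $\Gamma$ in $GL(W_\sigma)$ has order prime to $l$. This image has an abelian normal subgroup of index at most $J$. The common eigenspaces of that subgroup are permuted by $\Gamma$, so it consists of scalars, by Lemma \ref{lem:prim}. Thus $t$ is a scalar on $W_\sigma$. This is absurd, since $\Ad(t)$ is nontrivial on the root lines of $\fs_\sigma$.
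\end{proof}

\begin{theorem}\label{thm:B}
For $l\gg0$ we have $\rho_l(G_F)=\cL(\Z_l)$ and
\[
\bar\rho_l(G_F')=\cS(\F_l)=\prod_{\lambda\mid l}Sp_{2h}(k_\lambda),\qquad
\rho_l\bigl(\overline{G_F'}\bigr)=\cS(\Z_l)=\prod_{\lambda\mid l}Sp_{2h}(\cO_\lambda).
\]
\end{theorem}

\begin{proof}
The product decompositions come from \eqref{eq:LZ}. The group $Sp_{2h}(k_\lambda)$ is generated by transvections, is perfect for $l\ge5$, and has fewer than $|k_\lambda|^{h(2h+1)}$ elements. So $\cS(\F_l)$ is perfect, is generated by elements of order $l$, and has at most $l^N$ elements, where $N=eh(2h+1)=\dim\fs$. Proposition \ref{prop:span} and Lemma \ref{lem:count} give $\cS(\F_l)\subset\Gamma$. Taking commutators, we get $\bar\rho_l(G_F')=\Gamma'=\cS(\F_l)$.

The closed subgroup $\rho_l(\overline{G_F'})$ of $\cS(\Z_l)$ thus maps onto $\cS(\F_l)$, and equals $\cS(\Z_l)$ by Lemma \ref{lem:lift}. Finally, $\nu\circ\rho_l$ maps $G_F$ onto $\Z_l^\times$ when $l$ is unramified in $F$. Hence $\rho_l(G_F)=\cL(\Z_l)$.
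\end{proof}

\section{Consequences for the classical conjectures}

The deductions in this section are standard. Let $MT(A)\subset GL(\Lambda\otimes\Q)$ be the Mumford--Tate group of $A$.

\begin{theorem}\label{thm:conj}
For $A$ of class $\mathcal A^{+}$ the following hold.
\begin{enumerate}
\item[(i)] (Mumford--Tate) $MT(A)=\cL_\Q$, and $G_l^{alg}=MT(A)\otimes\Q_l$ for every $l$.
\item[(ii)] (Hodge) Every Hodge class on $A(\C)$ is algebraic.
\item[(iii)] (Tate) For all $l$ and $i$, the space $H^{2i}_{et}(A_{\bar F},\Q_l(i))^{G_F}$ is spanned by algebraic classes.
\item[(iv)] (Lang) For $l\gg0$, the group $\rho_l(G_F)$ contains the group $\Z_l^\times$ of homotheties.
\end{enumerate}
\end{theorem}

\begin{proof}
The Hodge cocharacter commutes with $\cR$ and acts by similitudes of $\psi$, so $MT(A)\subset\cL_\Q$. By Deligne's theorem \cite[Prop.~6.2]{D}, the identity component of $G_l^{alg}$ lies in $MT(A)\otimes\Q_l$. Now Theorem \ref{thm:A} gives (i).

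By (i), the Hodge group of $A$ is $\cS_\Q$, the centralizer of $D$ in $Sp(\Lambda\otimes\Q,\psi)$. For an abelian variety with this property and without factors of type III, the ring of Hodge classes is generated by divisor classes \cite[Thm.~3.1]{Mu}. This gives (ii).

The $G_F$-invariants in (iii) are the invariants of $G_l^{alg}=MT(A)\otimes\Q_l$. They are therefore spanned by Hodge classes, and (iii) follows from (ii). Assertion (iv) is contained in Theorem \ref{thm:B}.
\end{proof}

\begin{theorem}\label{thm:open}
For $A$ of class $\mathcal A^{+}$ and every prime $l$, the group $\rho_l(G_F)$ is open in $\cL(\Z_l)$.
\end{theorem}

\begin{proof}
Let $\mathfrak l$ be the Lie algebra of the $l$-adic Lie group $\rho_l(G_F)$, tensored with $K=\bar\Q_l$. By Theorem \ref{thm:A} and the connectedness of $\cL_K$, every open subgroup of $\rho_l(G_F)$ is Zariski dense in $\cL_K$. Hence $\mathfrak l$ is an ideal of $K\oplus\fs$ which centralizes no $\fs_\sigma$. So $\mathfrak l\supset\fs$. The cyclotomic character has open image, so $\mathfrak l=K\oplus\fs$. Thus $\rho_l(G_F)$ is open in $\cL(\Q_l)$.
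\end{proof}

\end{document}
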